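# Sharp bounds on the distribution of Wigner's reaction matrix for finite irregular graphs with absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite graphs with absorption and time reversal symmetry whose leads meet at a vertex drawn from the circular orthogonal ensemble. The topology, the other vertices and the losses are arbitrary. We prove that the distribution of Wigner's reaction matrix $K$ is always at least as broad as the random matrix law with the same total absorption, and we identify the graphs with the narrowest distribution. The mean reflection coefficient alone then bounds the distance of the entire distribution from the random matrix law. For one lead the bound extends, with an explicit error term, to a random vertex placed anywhere in the graph.

---

Networks of one-dimensional wires entered physics as models of molecules [1]. Kottos and Smilansky showed that with incommensurate bond lengths they are also models of quantum chaos [2], and such graphs can be built from coaxial cables [3]. Every real network absorbs. Hul, Tymoshchuk, Bauch, Koch and Sirko [4] measured Wigner's reaction matrix for tetrahedral networks containing an attenuator. After fitting the absorption strength to the mean reflection coefficient, they found good agreement with random matrix theory, although their graphs had only six bonds.

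Here we prove a relation between finite graphs and random matrix theory that needs no fit and no limit of many bonds. For $M$ leads the reaction matrix is defined through the scattering matrix by

$$S=\frac{1-iK}{1+iK}. \tag{1}$$

For one lead we write $K=u-iv$ and $R=|S|^2$.

The comparison in [4] used the interpolation formulas of Fyodorov and Savin [5]. Savin, Sommers and Fyodorov found the exact one-lead law for the Gaussian orthogonal ensemble (GOE) [6] and extended their method to the sigma model of a disordered medium [7]; see [8] for a recent review. Pluhař and Weidenmüller [9] derived GOE scattering statistics for mixing graphs with infinitely many bonds. Such derivations fall short of mathematical proof [10], while the rigorous results of [11] concern mesoscopic eigenvalue statistics of large closed graphs. Finite networks are known to show nonuniversal features [12]. Closest to our subject is an observation of Brouwer and Beenakker [13]: in the cases they computed, many weak absorbing channels gave a narrower conductance distribution than a few open ones. We know of no earlier inequality between the law of $K$ for a finite graph and the GOE law.

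Our tools are the convexity of Ronkin functions [14] and majorization [15], which Guo and Fan have applied to absorption by a fixed scatterer [16]. A comparison of a similar type is known for the vertex-reinforced jump process [17].

We consider a graph with $B$ bonds of rationally independent lengths $L_b$. Loops and multiple bonds are allowed. A passage along bond $b$, in either direction, multiplies the wave by

$$z_b=e^{-a_b+ikL_b},\qquad a_b\ge 0 .$$

The attenuation $a_b$ includes any attenuator in the bond and does not depend on $k$. The total absorption strength, assumed positive, is

$$\gamma=4\sum_{b}a_b . \tag{2}$$

For uniform losses this is the usual $2\pi\Gamma/\Delta$, with $\Gamma$ the absorption width and $\Delta$ the mean level spacing.

Each vertex has a symmetric unitary scattering matrix independent of $k$. One vertex is random, as in the ensemble of Kottos and Schanz [18]. It joins the $M$ leads to $n$ bond ends, and its matrix $\sigma$ belongs to the circular orthogonal ensemble COE$(M+n)$. The other vertices are arbitrary and may all be $T$-joints. Brackets denote the average over $\sigma$ and $k$. By Weyl's equidistribution theorem, the average over $k$ is an average over independent uniform phases of the $z_b$.

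To compare widths we use test functions. We call a real $C^2$ function $\varphi(S)$ *admissible* if it is plurisubharmonic, that is, if

$$\partial_\zeta\partial_{\zeta^*}\varphi(S+\zeta X)\big|_{\zeta=0}\ge0$$

for all symmetric $X$ and all symmetric $S$ with $\|S\|\le1$. For one lead this means $\nabla^2\varphi\ge0$ in the unit disc. All powers $R^j$ are admissible.

Our reference system is a single COE$(M+N)$ vertex with $N$ legs closed by the reflection amplitudes $e^{-x_1},\dots,e^{-x_N}$, where $x_i\ge0$. Let $\Phi(x)$ be the mean of $\varphi(S)$ for this system, and put

$$\langle\varphi\rangle_{\gamma,N}=\Phi\Big(\frac{\gamma}{2N},\dots,\frac{\gamma}{2N}\Big),\qquad \langle\varphi\rangle_\gamma=\lim_{N\to\infty}\langle\varphi\rangle_{\gamma,N}. \tag{3}$$

We show below that the limit exists. Each closed leg in Eq. (3) is an absorbing channel with transmission $1-e^{-\gamma/N}$. It was shown in [13, Sec. II] that $N\to\infty$ weak channels of total transmission $\gamma$ are equivalent to a GOE Hamiltonian with the uniform imaginary potential $-i\gamma\Delta/4\pi$. Thus $\langle\cdot\rangle_\gamma$ is the GOE law at perfect coupling, and for $M=1$ it is the law of [6].

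Our main result is the following. *For every such graph, every number of leads and every admissible $\varphi$,*

$$\langle\varphi(S)\rangle\ \ge\ \Phi(a_1,a_1,a_2,a_2,\dots,a_B,a_B)\ \ge\ \langle\varphi\rangle_\gamma, \tag{4}$$

$$\langle\varphi(S)\rangle\ \ge\ \langle\varphi\rangle_{\gamma,n}\ \ge\ \langle\varphi\rangle_\gamma . \tag{5}$$

*The first bound in Eq. (4) is attained when all bonds are loops at the random vertex. The first bound in Eq. (5) is attained by a star of $n$ dead-end bonds with equal attenuations.*

The bounds are therefore optimal for each list of attenuations and for each valency. The GOE value is the infimum over all graphs of this class with a given $\gamma$.

We begin the proof with three properties of $\Phi$. If the legs of the random vertex are closed by a symmetric contraction $T$, then in block notation

$$S=\sigma_{11}+\sigma_{12}T(1-\sigma_{22}T)^{-1}\sigma_{21}. \tag{6}$$

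The inverse exists for almost every $\sigma$.

(a) *If $T$ has singular values $e^{-x_i}$, the mean of $\varphi(S)$ is $\Phi(x)$.* Takagi's factorization gives $T=W\,\mathrm{diag}(e^{-x_i})\,W^{\mathsf T}$ with $W$ unitary, and $W$ can be absorbed into $\sigma$ without changing its law. In particular $\Phi$ is symmetric, and the phases of the reflection amplitudes are irrelevant.

(b) *$\Phi$ is convex, and nonincreasing in each variable.* For $T=\mathrm{diag}(w_i)$ the matrix $S$ is holomorphic in the polydisc $|w_i|<1$, so the mean of $\varphi(S)$ is plurisubharmonic there. By (a) it depends only on the $|w_i|$. Such a function is convex and nondecreasing in the variables $\ln|w_i|$. Dominated convergence extends this to $x_i=0$.

(c) *$\Phi(x,0)=\Phi(x)$.* Closing one leg without loss leaves a symmetric unitary matrix $\sigma'$ of size smaller by one. Its law is invariant under $\sigma'\to W\sigma'W^{\mathsf T}$ for all unitary $W$, so it is again the COE.

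These properties give a comparison rule. For nonnegative vectors $x$ and $y$ of the same length, both in decreasing order,

$$\sum_{i>j}x_i\le\sum_{i>j}y_i\ \text{ for all } j\ge0\quad\Longrightarrow\quad\Phi(x)\ge\Phi(y). \tag{7}$$

Indeed, increase $x_1$ until the two totals agree, which cannot increase $\Phi$. The new vector majorizes $y$, so $y$ is a convex combination of its permutations [15]. Symmetry and convexity then give Eq. (7).

By (c) and Eq. (7), $\langle\varphi\rangle_{\gamma,N}$ is nonincreasing in $N$, and hence converges. Every $C^2$ function becomes admissible when a large multiple of $\mathrm{tr}\,S^\dagger S$ is added, so the laws themselves converge. Appending zeros and applying Eq. (7) also gives the second inequalities in Eqs. (4) and (5).

It remains to control the singular values of the rest of the graph. We need one fact about polynomials. Let $P(z)$ be a nonzero polynomial with scalar or matrix values, of degree at most $d$ in each variable. Let $m_P(a)$ be the phase average of $\ln\|P\|$ at $|z_b|=e^{-a_b}$. Since $\ln\|P\|$ is plurisubharmonic, $m_P$ is finite, convex and nonincreasing on all of $\mathbb R^B$, and $m_P\ge\ln\|P(0)\|$. Applying the monotonicity to the polynomial $z_b^dP(\dots,1/z_b,\dots)$ shows that

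$$m_P(a)+d\sum_b a_b\quad\text{is nondecreasing in each } a_b . \tag{8}$$

Now remove the random vertex and attach a lead to each free bond end. The scattering matrix of what remains is symmetric, by reciprocity, and equals

$$T=A_{11}+A_{12}Z(1-A_{22}Z)^{-1}A_{21}.$$

Here $A$ is the constant unitary matrix built from the vertex amplitudes. The diagonal matrix $Z$ acts on directed bonds and contains each $z_b$ twice. Unitarity of $A$ gives

$$1-T^\dagger T=\Psi^\dagger(1-Z^\dagger Z)\Psi,\qquad \Psi=(1-A_{22}Z)^{-1}A_{21}. \tag{9}$$

The polynomial $Q=\det(1-A_{22}Z)$ has no zeros in the open polydisc, and $Q(0)=1$. Thus $m_Q(a)=0$ when all $a_b>0$, and by continuity when all $a_b\ge0$. For the minor of $T$ with rows $I$ and columns $J$,

$$Q\det T_{IJ}=\det\begin{pmatrix}(A_{11})_{IJ}&-(A_{12})_{I}Z\\ (A_{21})_{J}&1-A_{22}Z\end{pmatrix}. \tag{10}$$

Each $z_b$ enters only two columns. This polynomial therefore has degree at most two in each variable, whatever the size of the minor.

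Write the singular values of $T$ as $e^{-x_i}$ with $x_1\ge\dots\ge x_n$, and set $x_i=0$ for $n<i\le2B$. Number the bonds so that $a_1\ge a_2\ge\dots$, and put $y=(a_1,a_1,\dots,a_B,a_B)$. We claim that

$$\sum_{i>j}\langle x_i\rangle\le\sum_{i>j}y_i,\qquad j=0,1,\dots,2B. \tag{11}$$

The case $j=0$ is a sum rule of the type familiar for absorbers [19]. The other cases resolve it channel by channel.

For $j\ge n$ there is nothing to prove. Let $j=2l<n$, and take $P=Q\,\wedge^{n-j}T$, where $\wedge^{n-j}T$ is the matrix of minors of order $n-j$. The operator norm of that matrix is the product of the $n-j$ largest singular values of $T$. Hence

$$m_P(a)=-\sum_{i>j}\langle x_i\rangle .$$

Suppose first that only the bonds $1,\dots,l$ absorb. By Eq. (9), at most $2l$ singular values then differ from one, so $m_P=0$. Now restore the remaining attenuations. Equations (8) and (10) give $m_P\ge-2\sum_{b>l}a_b$, which is Eq. (11) for even $j$. The left side of Eq. (11) is convex in $j$, while the right side is linear between consecutive even values. The claim therefore holds for odd $j$ too.

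Since $\sigma$ is independent of $T$, properties (a)–(c) and Jensen's inequality give

$$\langle\varphi(S)\rangle=\langle\Phi(x)\rangle\ge\Phi(\langle x\rangle).$$

Equations (7) and (11) now yield Eq. (4). The vector $\langle x\rangle$ has at most $n$ nonzero entries, with total at most $\gamma/2$, so Eq. (7) also yields Eq. (5). If all bonds are loops, $T$ consists of the blocks $z_b\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and $x=y$. For the star, $T=\mathrm{diag}(z_b^2)$ and $x_i=\gamma/2n$. This completes the proof.

We turn to the consequences for the measured distributions. Take one lead, and suppose that $R<1$ almost surely. Then for every convex function $c$,

$$\langle c(u,v)\rangle\ge\langle c(u,v)\rangle_\gamma . \tag{12}$$

To see this, note that $\varphi(S)=c(u,v)$ is subharmonic in the open disc, because $K$ is holomorphic in $S$. Equation (5) applies to $\varphi(\eta S)$ for $\eta<1$, after smoothing. The phase of $S$ is uniform and independent of $R$ under both laws, so both averages increase to the required values as $\eta\to1$. Thus $P(u)$ and $P(v)$ have the GOE means, and neither their variances nor their integrated tails can lie below the GOE values.

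The inequality also gives a two-sided error bound. For any number of leads, let

$$\varepsilon=\langle \mathrm{tr}\,S^\dagger S\rangle-\langle\mathrm{tr}\,S^\dagger S\rangle_\gamma\ \ge0$$

be the excess reflection. For a real $C^2$ function $f$, let $C_f$ be the maximum of $|\partial_\zeta\partial_{\zeta^*}f(S+\zeta X)|$ at $\zeta=0$, over $\|S\|\le1$ and $\mathrm{tr}\,X^\dagger X=1$. Both functions $C_f\,\mathrm{tr}\,S^\dagger S\pm f$ are admissible, so

$$|\langle f\rangle-\langle f\rangle_\gamma|\le C_f\,\varepsilon. \tag{13}$$

*For a sequence of such graphs with fixed $\gamma$, the whole distribution converges to the GOE law if and only if the mean reflection converges to its GOE value.*

For one lead, the level sets of $u$, $v$ and $R$ are circles or lines in the $S$ plane. Smooth the indicator of one side over a strip of width $\eta$. By Eq. (13), the cumulative distributions differ from the GOE ones by $O(\varepsilon/\eta^2+p\eta)$, where $p$ is the maximum of the GOE density $P(R)$. Optimizing $\eta$ bounds the difference uniformly by an absolute constant times $p^{2/3}\varepsilon^{1/3}$.

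We can also find the order of the smallest possible finite-size deviation. For one lead and $n\ge4$ there is a constant $c_\gamma>0$, independent of $n$, such that

$$\frac{c_\gamma}{n}\ \le\ \langle R\rangle_{\gamma,n}-\langle R\rangle_\gamma\ \le\ \frac{12\gamma^2}{(1-e^{-\gamma/4})\,n}. \tag{14}$$

By Eq. (5), the middle expression is the minimum of $\varepsilon$ over all graphs, of any size, whose random vertex has valency $n$.

To prove Eq. (14), expand the amplitude of the reference system in its reflection amplitudes, $S=\sum_q s_q\,w_1^{q_1}\cdots w_N^{q_N}$. For $\varphi=R$, property (a) and Parseval's identity give

$$\Phi(x)=\sum_q\langle|s_q|^2\rangle\, e^{-2q\cdot x}.$$

Since $\Phi(0)=1$, the coefficients form a probability distribution for $q$. By (a) and (c), these distributions are symmetric and consistent as $N$ varies. De Finetti's theorem makes the $q_i$ conditionally independent, with a common random law. Let $\tau$ and $\mu$ be its first two moments, and let $\psi$ be its Laplace transform at $\lambda=\gamma/n$. Writing $\mathbb E$ for the average over this law, we have $\langle R\rangle_{\gamma,n}=\mathbb E\,\psi^n$.

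As a function of $w_1$, the amplitude has the form $S=s+t^2w_1/(1-\rho w_1)$ with $|t|^2\le1-|\rho|^2$. Therefore

$$\mathbb E\,\mu\psi^{n-1}=\Big\langle\sum_{j\ge1}j^2|t|^4|\rho|^{2j-2}\Big\rangle\le\Big\langle\frac{2}{1-|\rho|^2}\Big\rangle .$$

Here $\rho$ is itself the amplitude of a reference system, with one open leg and $n-1$ legs having $x_i=\gamma/2n$. The function $1/(1-R)$ is a sum of admissible powers. By (b), (c) and Eq. (7), its mean can only increase if we replace these legs by three legs with $x_i=\gamma/8$.

For the three-leg system, the Schwarz–Pick lemma gives

$$1-|\rho|^2\ge\tfrac14(1-Y)(1-e^{-\gamma/4}),$$

where $Y$ is the squared modulus of a diagonal element of COE$(4)$. The density of $Y$ is $\frac32\sqrt{1-Y}$, so $\langle(1-Y)^{-1}\rangle=3$. Hence $\mathbb E\,\mu\psi^{n-1}\le24/(1-e^{-\gamma/4})$.

In particular, $\mu$ is finite almost surely, and $\langle R\rangle_\gamma=\mathbb E\,e^{-\gamma\tau}$. From $0\le\psi-e^{-\lambda\tau}\le\lambda^2\mu/2$ we obtain

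$$0\le\psi^n-e^{-\gamma\tau}\le\frac{\gamma^2}{2n}\,\mu\psi^{n-1},$$

which proves the upper bound in Eq. (14).

For the lower bound, the coefficient of $w_1$ in $S$ is nonzero almost surely. Thus $q_1\ne q_2$ with positive probability, and so $\mu>\tau^2$ with positive probability. This makes the difference in Eq. (14) positive for each $n$. Moreover,

$$n(\psi^n-e^{-\gamma\tau})\to\tfrac12\gamma^2(\mu-\tau^2)e^{-\gamma\tau},$$

and Fatou's lemma gives the lower bound.

These results determine what the fitting procedure of [4] does in our class of graphs. The function $\langle R\rangle_\gamma=\mathbb E\,e^{-\gamma\tau}$ is strictly decreasing, so the fitted strength never exceeds the true strength (2). The fitted GOE law satisfies Eq. (13) with the same $\varepsilon$, by (b). It therefore reproduces every $\langle f\rangle$ to within $2C_f\varepsilon$. Equation (4) shows in addition that one attenuator, however strong, counts for at most two open channels in the optimal bound.

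The role of the random vertex needs a comment, because it cannot simply be dropped. Let one lead be attached to a fixed vertex with direct reflection amplitude $\rho_0$. For the 4-joint connector of [4], $\rho_0=-1/2$. The direct process is removed by

$$S_0=\frac{S-\rho_0}{1-\rho_0^*S}. \tag{15}$$

This is a holomorphic function of the $z_b$, bounded by one and vanishing at the origin. If all bonds absorb, Schwarz's lemma gives $|S_0|\le\max_b e^{-a_b}<1$, whereas the GOE distribution extends up to $R=1$ [6]. So the networks of [4], whose vertices are all fixed, never have exactly the GOE law. They violate the GOE bound for test functions supported close to $R=1$, and we do not claim Eq. (13) for them.

The average over $\sigma$ can, however, be produced by the frequency average of a single graph, through a standard random walk on the unitary group [20]. Replace the vertex by $2h$ layers, each of $M+n$ lossless bonds, keeping all lengths rationally independent. Let the wave enter successive layers through reflectionless junctions whose transmission matrices alternate between the Fourier matrix $F$ and $F^{-1}$. Let the last layer end in total reflection. Then $\sigma=W^{\mathsf T}W$, where $W$ is a product of $h$ factors $DF^{-1}D'F$ with independent diagonal phase matrices $D$ and $D'$.

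The two tori $\{D\}$ and $\{F^{-1}D'F\}$ generate the unitary group, because the Lie algebra of the second contains a matrix with no zero entry. Averaging over either torus is an orthogonal projection. By von Neumann's theorem on alternating projections, the law of $W$ tends to Haar measure. For a given $\varphi$, Eqs. (4) and (5) thus hold for the frequency average alone, to any prescribed accuracy, once $h$ is large.

There is also an alternative approach, which allows the lead to be attached as in the experiment. Let one lead enter through any fixed vertex, and let the random vertex lie anywhere else. Removing the random vertex leaves a scattering matrix

$$T=\begin{pmatrix}s&t^{\mathsf T}\\ t&r\end{pmatrix},$$

whose first channel is the lead, normalized as in Eq. (15). This normalization amounts to a lossless reciprocal two-port in the lead. Equations (9) and (10) therefore still hold, and $s=0$ at $z=0$. Define

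$$\kappa=\frac{t^\dagger t}{1-|s|^2},\qquad \delta=\langle\operatorname{arcosh}(1/\kappa)\rangle,$$

with $\kappa=1$ when $|s|=1$. Thus $\kappa$ is the fraction of the power entering the graph that reaches matched loads put in place of the random vertex. We shall prove that *for every admissible $\varphi$,*

$$\langle\varphi(S_0)\rangle\ \ge\ \langle\varphi\rangle_\gamma-\frac{\delta}{2\pi}\int_{|w|<1}\nabla^2\varphi(w)\,d^2w . \tag{16}$$

If the bonds accessible from the lead without crossing the random vertex are lossless, then $\delta=0$. In general, the argument used for Eq. (13) gives $|\langle f(S_0)\rangle-\langle f\rangle_\gamma|\le C_f(\varepsilon+4\delta)$, where now $\varepsilon=\langle|S_0|^2\rangle-\langle R\rangle_\gamma$.

The function $\varphi$ is the sum of a harmonic function and the logarithmic potential of $\nabla^2\varphi/2\pi$. The harmonic part has the same mean for the graph and for the reference system, because all positive powers of the amplitude average to zero in both. It is therefore enough to show, for $0<|w|<1$ and $N\ge n$, that

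$$\langle\ln|S_0-w|\rangle\ge\langle\ln|S-w|\rangle_{\gamma,N}-\delta . \tag{17}$$

For real $\xi_i$ of either sign, define the COE average

$$H(\xi)=\langle\ln|\det(1-\mathrm{diag}(e^{-\xi_i})\,\sigma)|\rangle .$$

Analogous averages over the unitary group were studied in [21]. As in (a), the function $H$ is symmetric, and the diagonal matrix may be replaced by any symmetric matrix with the same singular values. In particular, $H$ is an average of functions $m_P$ with $d=1$. It is thus convex and nonincreasing, and $H+\xi_i$ is nondecreasing in $\xi_i$. Like $m_Q$, it vanishes when all $\xi_i\ge0$. Taking a Schur complement and using the argument for (c) gives $H(\xi,0)=H(\xi)$.

Put $G(g,\ell)=H(-g,\ell/N,\dots,\ell/N)$ and $g_0=-\ln|w|$. Taking the Schur complement of the closed legs in Eq. (6) shows that

$$\langle\ln|S-w|\rangle_{\gamma,N}=G(g_0,\gamma/2)-g_0 . \tag{18}$$

For the graph we have $S_0=s+t^{\mathsf T}\sigma(1-r\sigma)^{-1}t$, and so

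$$S_0-w=(s-w)\,\frac{\det(1-r_w\sigma)}{\det(1-r\sigma)},\qquad r_w=r+\frac{tt^{\mathsf T}}{w-s}.$$

The matrix $r_w$ is a rank-one perturbation of a contraction, so at most one of its singular values exceeds one. Let

$$g=\max(0,\ln\|r_w\|),\qquad \ell=g-\ln|\det r_w|,\qquad \chi=\langle\ln|s-w|\rangle .$$

We average first over $\sigma$. The denominator contributes zero, since $r$ is a contraction. By symmetry and convexity of $H$, the numerator contributes at least $G(g,\ell)$. Jensen's inequality for the phase average then gives

$$\langle\ln|S_0-w|\rangle\ge\chi+G(\langle g\rangle,\langle\ell\rangle). \tag{19}$$

To estimate $\langle g\rangle$, consider for $|s|<1$

$$E(w)=\frac{(w-s)r+tt^{\mathsf T}}{1-s^*w},\qquad \omega=\Big|\frac{w-s}{1-s^*w}\Big| .$$

For $|w|=1$, the matrix $r_w$ describes the graph with its lead closed without loss, so $\|E\|=\|r_w\|\le1$. By the maximum principle, $\|E\|\le1$ throughout the disc. Also $\|E(s)\|=\kappa$. Applying the Schwarz–Pick lemma to a matrix element that attains this norm gives $\|E(w)\|\ge(\kappa-\omega)/(1-\kappa\omega)$.

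This lower bound decreases with $\omega$, and it equals $\omega$ when $\cosh\ln\omega=1/\kappa$. Hence

$$0\le-\ln\max(\omega,\|E(w)\|)\le\operatorname{arcosh}(1/\kappa).$$

For $|s|=1$ this is trivial, since then $t=0$ and $\omega=1$. Now $|s-w|e^{g}=|1-s^*w|\max(\omega,\|E(w)\|)$, and $\langle\ln|1-s^*w|\rangle=0$ by the mean value property. It follows that

$$-\delta\le\chi+\langle g\rangle\le0 . \tag{20}$$

The polynomial $Q(s-w)$ equals $-w$ at the origin, so $\chi\ge-g_0$. Consequently $\langle g\rangle\le g_0$.

To estimate $\langle\ell\rangle$, let $\Pi$ be the projector on the lead. Then $(s-w)\det r_w=\det(T-w\Pi)$. By Eq. (10), $Q$ times this determinant has degree at most two in each $z_b$. Without absorption $T$ is unitary, and $|\det(T-w\Pi)|=|1-s^*w|$, whose logarithm has mean zero. Equation (8) therefore gives $\langle\ln|\det(T-w\Pi)|\rangle\ge-\gamma/2$. Together with Eq. (20), this yields

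$$\langle\ell\rangle\le\chi+\langle g\rangle+\gamma/2\le\gamma/2 .$$

Finally, $G(g,\ell)-g$ is nonincreasing in both variables. The right side of Eq. (19) is thus at least

$$\chi+\langle g\rangle+G(g_0,\gamma/2)-g_0 .$$

Equations (18) and (20) now give Eq. (17). Integrating against $\nabla^2\varphi/2\pi$ and letting $N\to\infty$ proves Eq. (16).

To summarize, the GOE law of Wigner's reaction matrix is extremal among all finite graphs coupled to their leads through a COE vertex, for any number of leads and any placement of losses. The optimal graphs for given attenuations and for given valency are explicit, and the smallest excess reflection for one lead is of order $1/n$. The mean reflection bounds the deviation of the whole distribution from the GOE law. For one lead the same conclusion holds with the random vertex anywhere in the graph, up to an error set by the absorption that occurs before the wave reaches it.
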